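\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\newcommand\cS{\mathcal S}
\newcommand\fA{\mathfrak A}
\newcommand\fAloc{\fA_{\mathrm{loc}}}
\newcommand\cBf{\cB_{\mathrm f}}
\newcommand\cBdiam{\cB^{\oslash^\gamma}}
\newcommand\cSI{\cS_{\mathrm I}}
\newcommand\cSeq{\cS_{\mathrm{eq}}}
\newcommand\cSwg{\cS_{\mathrm{wg}}}
\newcommand\e{\mathrm e}
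\newcommand\ii{\mathrm i}
\newcommand\Llim{\lim_{\{\Lambda\}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Weak Gibbsianity and Conservation Laws\\ in Quantum Spin Systems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
Jak\v{s}i\'c, Pillet and Szczepanek proved that a finite-range quantum spin
dynamics takes weak Gibbs states to weak Gibbs states, for short times at high
temperature and for all times in finite-range chains. They deduced that the
specific relative entropy is conserved. We give one short proof for both
regimes. It applies Gr\"onwall's inequality to the expectation of a positive
observable, along the interpolation between the dynamics of a box and that of a
larger region. It needs no transported surface energies or interactions, no
Gibbs condition, and no perturbation theory of KMS states. The conservation laws
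for the specific entropy, energy, and relative entropy are also proved in
full.}

\tableofcontents

\section{Introduction}
\label{sec:intro}

This note concerns the paper~\cite{JPS26b}, which supplies finite-time results
for the theory of approach to equilibrium of~\cite{JPT24,JPS26a}. We keep its
notation but rely on none of its results.

Let a spin system on $\ZZ^d$ start in a weak Gibbs state $\omega$ of an
interaction $\Psi$ and evolve under a finite-range interaction $\Phi$. The
central and hardest result of~\cite{JPS26b}, Theorem~3.6 there, states that
$\omega_t=\omega\circ\tau_\Phi^t$ is weak Gibbs for the Hamiltonians
\[
H_\Lambda(\Psi|\Phi,t)=\e^{-\ii tH_\Lambda(\Phi)}H_\Lambda(\Psi)\e^{\ii tH_\Lambda(\Phi)}.
\]
This holds for small $|t|$ if $\|\Psi\|_r<r$, and for all $t$ if $d=1$ and
$\Psi$ has finite range. Conservation of the specific relative entropy
\cite[Theorem~3.7]{JPS26b} is a consequence. We know of two earlier approaches.

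\begin{description}
\item[(a) Transported surface energies.]
In~\cite{JPS26b}, the surface energies of $H(\Psi|\Phi,t)$ are constructed from
Lieb--Robinson bounds, and $\omega_t$ is shown to satisfy the Gibbs condition. A
perturbation bound for KMS states \cite[Theorem~3.1]{JPT24} then reduces the
problem to the imaginary-time evolution of these surface energies, under the
transported dynamics and under a perturbation of it. This is controlled by
nested expansions, carried out separately in the two regimes.

\item[(b) Transported interactions.]
Szczepanek \cite[Theorem~1.8]{Szc26} extends the high-temperature case to
$\Phi\in\cB^r$. There, M\"obius inversion turns $H(\Psi|\Phi,t)$ into an
interaction $\Psi_t$, whose decay is estimated through a chain representation.
The conclusion follows once it is shown that $\omega_t$ is an equilibrium state
of $\Psi_t$, and that all equilibrium states of $\Psi_t$ are weak Gibbs.
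\end{description}

Both approaches build an equilibrium description of $\omega_t$ and derive its
weak Gibbsianity from that description. We instead compare $\omega_t$ directly
with the state obtained by evolving $\omega$ inside $\Lambda$ only, for which
the desired bounds hold by hypothesis. There are three steps.

\begin{description}
\item[(1)] The KMS condition for the \emph{initial} state gives
$|\omega(BV)|\le N(V)\,\omega(B)$ for local $V$ and local $B\ge0$, where
$N(V)=\|\tau_\Psi^{-\ii/2}(V)\|$.

\item[(2)] Let $A\ge0$ be supported in $\Lambda\subset\Gamma$, and let $W$ be the
part of $H_\Gamma(\Phi)$ that crosses the boundary of $\Lambda$. By~(1), the
function $f(s)=\omega(\tau^s_{\Phi,\Gamma}\circ\tau^{t-s}_{\Phi,\Lambda}(A))$
satisfies $|f'(s)|\le2N(\tau^s_{\Phi,\Gamma}(W))f(s)$.

\item[(3)] The seminorm $N$ is submultiplicative and translation invariant. The
classical commutator estimates use no other property of the operator norm, so
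they give $N(\tau^s_{\Phi,\Gamma}(W))=o(|\Lambda|)$, uniformly in $\Gamma$.
\end{description}

This argument yields \cite[Theorem~3.6]{JPS26b} together with its extension to
$\Phi\in\cB^r$. It also covers commuting finite-range $\Psi$ at any temperature
(Remark~\ref{rem:commuting}). The theorems of~\cite{JPS26b} on transported
surface energies and on cores, and those of~\cite{Szc26} on the decay of
$\Psi_t$, have other uses. We neither need nor reprove them.

The tools are old; our contribution is their combination in~(2) and~(3). The
inequality in~(1) expresses a standard fact of modular theory, the boundedness
of right multiplication by an analytic element. Comparison of states by
imaginary-time analyticity appears in~\cite{Ara69,AI74,LRB05,JPT24}. The
interpolation in~(2) is the usual one for comparing two finite-volume dynamics,
as in~\cite{NOS06}. For the operator norm, the estimates in~(3) are those of
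Ruelle \cite[Section~7.6]{Rue69} and Araki \cite[Section~4]{Ara69}. We prove
each of these tools in the form we use.

Section~\ref{sec:setup} fixes the notation and lists the standard facts that we
quote. The results are stated in Section~\ref{sec:results} and proved in
Section~\ref{sec:proofs}. The proof of the main theorem is in
Section~\ref{sec:proof-wg} and depends only on Section~\ref{sec:setup}.

\section{Setup}
\label{sec:setup}

Each site of $\ZZ^d$ carries a copy of one finite-dimensional Hilbert space. We
write $\cF$ for the set of finite subsets of $\ZZ^d$, $\fA_X$ for the matrix
algebra of $X\in\cF$, $\fAloc$ for the union of these algebras, and $\fA$ for
its norm completion. Translations act by automorphisms $\varphi^x$, and $\cSI$
is the set of states they leave invariant. The restriction of a state $\nu$ to
$\fA_\Lambda$ is identified with its density matrix $\nu_\Lambda$. We set
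$S(\nu_\Lambda)=-\tr(\nu_\Lambda\log\nu_\Lambda)$ and
$S(\nu_\Lambda|\omega_\Lambda)=\tr(\nu_\Lambda(\log\nu_\Lambda-\log\omega_\Lambda))$.

The symbol $\lim_\Gamma$ denotes a limit along $\cF$ ordered by inclusion, while
$\Llim$ and $o(|\Lambda|)$ refer to cubes centered at the origin. For a bounded
function $g:\cF\to\RR$,
\begin{equation}
\lim_\Gamma g(\Gamma)=0\quad\Longrightarrow\quad
\sum_{x\in\Lambda}|g(\Lambda-x)|=o(|\Lambda|),
\label{eq:average}
\end{equation}
because any fixed finite set lies in $\Lambda-x$ for all but $o(|\Lambda|)$
sites $x\in\Lambda$.

\subsection{Interactions}

An interaction $\Phi$ assigns a self-adjoint $\Phi(X)\in\fA_X$ to each nonempty
$X\in\cF$, with $\Phi(X+x)=\varphi^x(\Phi(X))$. It has range at most $R$ if
$\Phi(X)=0$ whenever $\diam X>R$, diameters being taken in the $\ell^1$ metric.
The finite-range interactions form the space $\cBf$. For $r\ge0$ and $\gamma>0$,
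the larger spaces $\cB^r$ and $\cBdiam$ are defined, respectively, by
\[
\|\Phi\|_r:=\sum_{X\ni0}\e^{r(|X|-1)}\|\Phi(X)\|<\infty,
\qquad
\sum_{X\ni0}|X|(1+\diam X)^\gamma\|\Phi(X)\|<\infty.
\]
For $\Lambda\in\cF$ and $z\in\CC$, let
\[
H_\Lambda(\Phi)=\sum_{X\subset\Lambda}\Phi(X),\qquad
\tau^z_{\Phi,\Lambda}(A)=\e^{\ii zH_\Lambda(\Phi)}A\,\e^{-\ii zH_\Lambda(\Phi)}.
\]
Let $\cF^\partial_\Lambda$ consist of the finite sets that meet both $\Lambda$
and its complement. For $\Lambda\subset\Gamma\in\cF$, put
\[
W_{\Lambda,\Gamma}(\Phi)
=H_\Gamma(\Phi)-H_\Lambda(\Phi)-H_{\Gamma\setminus\Lambda}(\Phi)
=\sum_{X\in\cF^\partial_\Lambda,\ X\subset\Gamma}\Phi(X).
\]
If $\Phi\in\cB^r$, then~\eqref{eq:average} with
$g(\Gamma)=\sum_{X\ni0,\,X\not\subset\Gamma}\e^{r|X|}\|\Phi(X)\|$ gives
\begin{equation}
b_{r,\Lambda}(\Phi):=\sum_{X\in\cF^\partial_\Lambda}\e^{r|X|}\|\Phi(X)\|=o(|\Lambda|).
\label{eq:boundary}
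\end{equation}
In particular, for $\Phi\in\cB^0$ the specific energy
$E(\Phi)=\sum_{X\ni0}\Phi(X)/|X|$ obeys
\begin{equation}
\Big\|H_\Lambda(\Phi)-\sum_{x\in\Lambda}\varphi^x(E(\Phi))\Big\|
\le b_{0,\Lambda}(\Phi)=o(|\Lambda|).
\label{eq:energy}
\end{equation}

We quote three facts about spin systems. The first two only say that the objects
under study exist.

\begin{description}
\item[(F1)] Let $\Phi\in\cB^r$ with $r>0$, or $\Phi\in\cBdiam$ with $\gamma>d$.
The norm limit $\tau^t_\Phi(A)=\lim_\Gamma\tau^t_{\Phi,\Gamma}(A)$ exists for
all $A\in\fA$ and $t\in\RR$. It defines a strongly continuous group of
automorphisms commuting with translations. See \cite[Theorem~6.2.4]{BR81} for the
first case, and \cite[Theorem~2.2]{NOS06}, with decay function
$(1+u)^{-\gamma}$, for the second. We write $\nu_t=\nu\circ\tau_\Phi^t$ for any
state $\nu$.

\item[(F2)] For $\nu\in\cSI$ and $\Psi\in\cB^0$, the specific entropy and the
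pressure
\[
s(\nu)=\Llim\frac{S(\nu_\Lambda)}{|\Lambda|},\qquad
P(\Psi)=\Llim\frac{\log\tr\e^{-H_\Lambda(\Psi)}}{|\Lambda|}
\]
exist \cite[Proposition~6.2.38 and Theorem~6.2.40]{BR81}. The set $\cSeq(\Psi)$
of equilibrium states consists of the $\omega\in\cSI$ with
$s(\omega)=\omega(E(\Psi))+P(\Psi)$.

\item[(F3)] If $\Psi\in\cB^r$ with $r>0$, every $\omega\in\cSeq(\Psi)$ is
$\tau_\Psi$-invariant and satisfies the KMS condition
(\cite{LR68}, \cite[Theorem~6.2.42]{BR81}). That is, for $A,B\in\fA$ there is a
function $F_{A,B}$, continuous on $0\le\operatorname{Im}z\le1$ and analytic in
the interior, such that
\[
F_{A,B}(t)=\omega(A\tau^t_\Psi(B)),\qquad
F_{A,B}(t+\ii)=\omega(\tau^t_\Psi(B)A)\qquad(t\in\RR).
\]
\end{description}

\subsection{Local Hamiltonians}
\label{sec:locham}

Let $H=(H_\Lambda)_{\Lambda\in\cF}$ be a translation-covariant family of
self-adjoint operators $H_\Lambda\in\fA_\Lambda$, with local Gibbs states
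$\omega_{H,\Lambda}=\e^{-H_\Lambda}/\tr\e^{-H_\Lambda}$. A state $\omega\in\cSI$
is \emph{weak Gibbs} for $H$, written $\omega\in\cSwg(H)$, if for all cubes
$\Lambda$
\begin{equation}
\e^{-c_\Lambda}\omega_{H,\Lambda}\le\omega_\Lambda\le\e^{c_\Lambda}\omega_{H,\Lambda},
\qquad\text{where }c_\Lambda=o(|\Lambda|).
\label{eq:wg}
\end{equation}
For the family $(H_\Lambda(\Psi))_{\Lambda\in\cF}$ we write
$\omega_{\Psi,\Lambda}$ and $\cSwg(\Psi)$.

Suppose that $H$ has a pressure
$P_H=\Llim|\Lambda|^{-1}\log\tr\e^{-H_\Lambda}$ and a specific energy, meaning
an observable $E_H$ with $\nu(E_H)=\Llim|\Lambda|^{-1}\nu(H_\Lambda)$ for all
$\nu\in\cSI$. The pair $(\omega,H)$, with $\omega\in\cSI$, is \emph{regular} if
\begin{equation}
s(\nu|\omega):=\Llim\frac{S(\nu_\Lambda|\omega_\Lambda)}{|\Lambda|}
=-s(\nu)+\nu(E_H)+P_H\qquad\text{for all }\nu\in\cSI.
\label{eq:regular}
\end{equation}
The logarithm is operator monotone, so~\eqref{eq:wg} implies
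$\|\log\omega_\Lambda-\log\omega_{H,\Lambda}\|\le c_\Lambda$, and
hence~\eqref{eq:regular}. Combining this with the case $\nu=\omega$
of~\eqref{eq:regular}, we get for $\Psi\in\cB^0$
\begin{equation}
\omega\in\cSwg(\Psi)\quad\Longrightarrow\quad
(\omega,\Psi)\text{ is regular}\quad\Longrightarrow\quad
\omega\in\cSeq(\Psi).
\label{eq:implications}
\end{equation}

The transported family $H(\Psi|\Phi,t)$ will be abbreviated to $H(t)$. Since
$H_\Lambda(t)=\tau^{-t}_{\Phi,\Lambda}(H_\Lambda(\Psi))$ is a unitary conjugate
of $H_\Lambda(\Psi)$,
\begin{equation}
\omega_{H(t),\Lambda}=\omega_{\Psi,\Lambda}\circ\tau^t_{\Phi,\Lambda},
\qquad P_{H(t)}=P(\Psi).
\label{eq:transported}
\end{equation}

\section{Main results}
\label{sec:results}

\subsection{Conservation of specific entropy and energy}

The first two conservation laws require nothing of the dynamics beyond the
convergence in~(F1).

\begin{theorem}\label{thm:cons}
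Let $\Phi\in\cB^r$ with $r>0$, or $\Phi\in\cBdiam$ with $\gamma>d$. For all
$\nu\in\cSI$ and $t\in\RR$:
\begin{enumerate}[label=\textup{\textbf{(\roman*)}}]
\item $s(\nu_t)=s(\nu)$.
\item $\nu_t(E(\Phi))=\nu(E(\Phi))$. More generally, for every $\Psi\in\cB^0$,
the observable $\tau^{-t}_\Phi(E(\Psi))$ is a specific energy of
$H(\Psi|\Phi,t)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~3.1]{JPS26b}, where Part~(i) is obtained for
$\gamma>2d$ from a rate of convergence in~(F1) and Fannes' inequality. For
$\Phi\in\cB^r$ the two laws are due to~\cite{LR68} and~\cite{JPT24},
respectively. Our proof of~(i) uses a one-sided bound and time reversal. This
strategy goes back to Lanford and Robinson~\cite{LR68}; see also~\cite{PR26} for
anharmonic systems.

\subsection{Preservation of weak Gibbsianity}

The main theorem is the following. Since $\cBf\subset\cB^r$, it contains
\cite[Theorem~3.6]{JPS26b}.

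\begin{theorem}\label{thm:wg}
Suppose that one of the following holds:
\begin{enumerate}[label=\textup{\textbf{(\roman*)}}]
\item $\Phi\in\cB^r$ and $\|\Psi\|_r<r$ for some $r>0$;
\item $d=1$ and $\Phi,\Psi\in\cBf$.
\end{enumerate}
Then there is $T>0$, with $T=\infty$ in case~\textup{(ii)}, such that
\[
\omega\circ\tau^t_\Phi\in\cSwg(H(\Psi|\Phi,t))
\]
for all $\omega\in\cSwg(\Psi)$ and $|t|<T$. If $\omega$ is also
$\tau_\Phi$-invariant, the conclusion holds for all $t\in\RR$.
\end{theorem}

To start from a regular pair instead of a weak Gibbs state, one needs the
converse of~\eqref{eq:implications}. This is \cite[Theorem~2.11]{JPT24}, which
builds on~\cite{Ara69,AI74}. It plays no role in our proof of
Theorem~\ref{thm:wg}. Section~\ref{sec:proof-static} derives it from the same
interpolation, run in imaginary time.

\begin{proposition}\label{prop:static}
For $\Psi$ as in either case of Theorem~\ref{thm:wg}, one has
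$\cSeq(\Psi)=\cSwg(\Psi)$. In case~\textup{(ii)}, the bounds~\eqref{eq:wg} hold
with a single constant for all finite intervals.
\end{proposition}

Some hypothesis on $\Psi$ is needed here, as the equality fails for certain
nearest-neighbor interactions on $\ZZ^2$~\cite{Pet26,Wes26}.

\begin{remark}
In case~(ii), our proof of Theorem~\ref{thm:wg} increases $c_\Lambda$ by an
amount that is bounded uniformly over intervals $\Lambda$;
see~\eqref{eq:M-1d}. By Proposition~\ref{prop:static}, $\omega_t$ and $H(t)$
therefore satisfy~\eqref{eq:wg} with a constant independent of the interval.
This is the sharper statement of \cite[Remark~3.1]{JPS26b}.
\end{remark}

\subsection{Conservation of specific relative entropy}

The preceding results combine to give \cite[Theorem~3.7]{JPS26b}.

\begin{theorem}\label{thm:relent}
Let $\Phi$, $\Psi$ and $T$ be as in Theorem~\ref{thm:wg}, and let
$(\omega,\Psi)$ be regular. For $|t|<T$, the pair $(\omega_t,H(\Psi|\Phi,t))$ is
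regular, and
\[
s(\nu_t|\omega_t)=s(\nu|\omega)\qquad\text{for all }\nu\in\cSI.
\]
If $\omega$ is $\tau_\Phi$-invariant, this holds for all $t\in\RR$.
\end{theorem}

\begin{proof}
By~\eqref{eq:implications} and Proposition~\ref{prop:static},
$\omega\in\cSwg(\Psi)$. Hence $\omega_t\in\cSwg(H(t))$ for the stated times. The
family $H(t)$ has pressure $P(\Psi)$ by~\eqref{eq:transported}, and specific
energy $\tau_\Phi^{-t}(E(\Psi))$ by Theorem~\ref{thm:cons}(ii).
Since~\eqref{eq:wg} implies~\eqref{eq:regular}, the pair $(\omega_t,H(t))$ is
regular and
\[
s(\nu_t|\omega_t)=-s(\nu_t)+\nu(E(\Psi))+P(\Psi).
\]
By Theorem~\ref{thm:cons}(i), the right-hand side equals $s(\nu|\omega)$.
\end{proof}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:cons}}
\label{sec:proof-cons}

Both parts rest on~\eqref{eq:average} and the identity
$\tau^t_{\Phi,\Lambda}\circ\varphi^x=\varphi^x\circ\tau^t_{\Phi,\Lambda-x}$.

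\medskip\noindent\textbf{(i)}
Fix a centered cube $Q$ and put
$g(\Gamma)=S((\nu\circ\tau^t_{\Phi,\Gamma})_Q)-S((\nu_t)_Q)$. This function is
bounded, and it tends to zero by~(F1). Let $\Lambda$ be a centered cube whose
side is an odd multiple of that of $Q$. It is a disjoint union of translates
$Q+x$, with $x$ in a subset $J$ of $\Lambda$. Unitary invariance and
subadditivity of the entropy give
\[
S(\nu_\Lambda)=S\big((\nu\circ\tau^t_{\Phi,\Lambda})_\Lambda\big)
\le\sum_{x\in J}S\big((\nu\circ\tau^t_{\Phi,\Lambda})_{Q+x}\big)
=\frac{|\Lambda|}{|Q|}S((\nu_t)_Q)+\sum_{x\in J}g(\Lambda-x).
\]
By~\eqref{eq:average}, $s(\nu)\le S((\nu_t)_Q)/|Q|$. Letting $Q$ grow, we get
$s(\nu)\le s(\nu_t)$. Replacing $(\nu,t)$ by $(\nu_t,-t)$ gives the opposite
inequality.

\medskip\noindent\textbf{(ii)}
Put $g(\Gamma)=\|(\tau^{-t}_{\Phi,\Gamma}-\tau^{-t}_\Phi)(E(\Psi))\|$.
By~\eqref{eq:energy}, (F1) and~\eqref{eq:average},
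\[
\|H_\Lambda(t)-\tau_\Phi^{-t}(H_\Lambda(\Psi))\|
\le2b_{0,\Lambda}(\Psi)+\sum_{x\in\Lambda}g(\Lambda-x)=o(|\Lambda|).
\]
Thus $|\Lambda|^{-1}\nu(H_\Lambda(t))\to\nu_{-t}(E(\Psi))$, which is the general
assertion. If $\Psi=\Phi$, then $H_\Lambda(t)$ does not depend on $t$, so neither
does $\nu_{-t}(E(\Phi))$.\qed

\subsection{Proof of Theorem~\ref{thm:wg}}
\label{sec:proof-wg}

\subsubsection{Preliminary results}

Call a seminorm $p$ on $\fAloc$ \emph{admissible} if $p(AB)\le p(A)p(B)$ and
$p\circ\varphi^x=p$. For an interaction $\Theta$ and $\eta\ge0$, set
\[
p_\eta(\Theta)=\sum_{Y\ni0}\e^{\eta(|Y|-1)}p(\Theta(Y)).
\]
The bounds of Ruelle and Araki hold for every such seminorm.

\begin{lemma}\label{lem:comm}
Let $p$ be admissible, $X,\Gamma\in\cF$, $A\in\fA_X$ and $z\in\CC$.
\begin{enumerate}[label=\textup{\textbf{(\roman*)}}]
\item If $p_\eta(\Theta)$ is finite and $2|z|p_\eta(\Theta)<\eta$, then
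\[
p(\tau^z_{\Theta,\Gamma}(A))\le\frac{\e^{\eta|X|}}{1-2|z|p_\eta(\Theta)/\eta}\,p(A).
\]
\item If $d=1$, $\Theta$ has range at most $R\in\{0,1,2,\dots\}$, and $X$ lies
in an interval $I$ of $\ell$ sites, then
\[
p(\tau^z_{\Theta,\Gamma}(A))\le G_\ell\big(2|z|p_0(\Theta)\big)\,p(A),
\qquad G_\ell(u):=\exp(\ell u+2\e^{Ru}-2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
a_0(X)=1,\qquad a_{n+1}(X)=\sum_{Y\cap X\ne\emptyset}p(\Theta(Y))\,a_n(X\cup Y).
\]
The commutator $[\Theta(Y),A]$ vanishes unless $Y$ meets $X$. It belongs to
$\fA_{X\cup Y}$ and has seminorm at most $2p(\Theta(Y))p(A)$. By induction, the
derivation $\delta=\ii[H_\Gamma(\Theta),\,\cdot\,]$ therefore satisfies
$p(\delta^n(A))\le2^na_n(X)p(A)$. The series for $\e^{z\delta}(A)$ converges in
the finite-dimensional space $\fA_{X\cup\Gamma}$, where $p$ is continuous. Hence
\begin{equation}
p(\tau^z_{\Theta,\Gamma}(A))\le p(A)\sum_{n\ge0}\frac{(2|z|)^n}{n!}a_n(X).
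\label{eq:series}
\end{equation}

\noindent\textbf{(i)}
In the recursion, bound $\sum_{Y\cap X\ne\emptyset}$ by
$\sum_{x\in X}\sum_{Y\ni x}$, and $|X\cup Y|$ by $|X|+|Y|-1$. Translation
invariance and induction on $n$ give the first inequality in
\[
a_n(X)\le\sum_{Y_1,\dots,Y_n\ni0}\Big(|X|+\sum_{j=1}^n(|Y_j|-1)\Big)^n
\prod_{j=1}^np(\Theta(Y_j))
\le n!\,\e^{\eta|X|}\Big(\frac{p_\eta(\Theta)}{\eta}\Big)^n.
\]
The second follows from $u^n\le n!\,\eta^{-n}\e^{\eta u}$ for $u\ge0$. Now sum
the geometric series in~\eqref{eq:series}.

\medskip\noindent\textbf{(ii)}
A set $Y$ that meets $X$ either lies in $I$ or belongs to $\cF_I^\partial$. In
the second case, if $\Theta(Y)\ne0$, then $X\cup Y$ lies in an interval of
$\ell+R$ sites, and $Y$ contains one of the $2R$ sites outside $I$ that are
within distance $R$ of $I$. In particular,
\begin{equation}
\sum_{Y\subset I}p(\Theta(Y))\le\ell\,p_0(\Theta),\qquad
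\sum_{Y\in\cF^\partial_I}p(\Theta(Y))\le2R\,p_0(\Theta).
\label{eq:interval}
\end{equation}
On the other hand, $G_\ell(0)=1$ and $G_\ell'=\ell G_\ell+2RG_{\ell+R}$, so that
\[
G_\ell^{(n+1)}(0)=\ell\,G^{(n)}_\ell(0)+2R\,G^{(n)}_{\ell+R}(0).
\]
Induction on $n$, for all $X$ and $I$ at once, gives
$a_n(X)\le p_0(\Theta)^nG^{(n)}_\ell(0)$. The sum in~\eqref{eq:series} is thus
dominated by the Taylor series of the entire function $G_\ell$.
\end{proof}

We first apply the lemma to $\Psi$ and the operator norm. In case~(i) of the
theorem, fix $\rho$ with $\|\Psi\|_r<\rho<r$. Then $\|\Psi\|_\rho<\rho$, so
there is $\theta>\frac12$ with $2\theta\|\Psi\|_\rho<\rho$. Real-time evolution
is isometric, so $\|\tau^z_{\Psi,\Gamma}(A)\|$ does not depend on
$\operatorname{Re}z$. With $C=(1-2\theta\|\Psi\|_\rho/\rho)^{-1}$ we obtain
\begin{equation}
\|\tau^z_{\Psi,\Gamma}(A)\|\le C\e^{\rho|X|}\|A\|
\qquad(A\in\fA_X,\ \Gamma\in\cF,\ |\operatorname{Im}z|\le\theta).
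\label{eq:strip}
\end{equation}
In case~(ii) take $\theta=1$. For each local $A$, Lemma~\ref{lem:comm}(ii)
bounds $\|\tau^z_{\Psi,\Gamma}(A)\|$ uniformly in $\Gamma$ and
$|\operatorname{Im}z|\le\theta$.

In both cases, (F1) and Vitali's theorem show that, for local $A$, the functions
$\tau^z_{\Psi,\Gamma}(A)$ converge along centered cubes $\Gamma$ to an analytic
extension $\tau_\Psi^z(A)$ on the strip $|\operatorname{Im}z|<\theta$. By
continuation from real $z$, the map $\tau^z_\Psi:\fAloc\to\fA$ is linear and
multiplicative, commutes with translations, and satisfies
$\tau_\Psi^z(A)^*=\tau_\Psi^{\bar z}(A^*)$. Therefore
\[
N(A):=\|\sigma(A)\|,\qquad\text{where }\sigma:=\tau_\Psi^{-\ii/2},
\]
is an admissible seminorm.

\begin{lemma}\label{lem:kms}
Let $\omega\in\cSeq(\Psi)$ and $B,V\in\fAloc$ with $B\ge0$. Then
\[
\omega(V^*BV)\le N(V)^2\,\omega(B),\qquad|\omega(BV)|\le N(V)\,\omega(B).
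\]
\end{lemma}

\begin{proof}
For local $A$, the function
$z\mapsto\omega(\tau_\Psi^{-z/2}(A)\,\tau_\Psi^{z/2}(A^*))$ is analytic on
$|\operatorname{Im}z|<2\theta$. Since $\omega$ is $\tau_\Psi$-invariant, it
agrees on $\RR$ with the function $F_{A,A^*}$ of~(F3). The two therefore agree
on $0\le\operatorname{Im}z\le1$, and at $z=\ii$ we find
\[
\omega(A^*A)=\omega(\sigma(A)\sigma(A)^*).
\]
Let $D=B^{1/2}$. Using this identity for $A=DV$ and then for $A=D$,
\[
\omega(V^*BV)=\omega\big(\sigma(D)\sigma(V)\sigma(V)^*\sigma(D)^*\big)
\le N(V)^2\omega\big(\sigma(D)\sigma(D)^*\big)=N(V)^2\omega(B).
\]
The second bound follows from the Cauchy--Schwarz inequality
$|\omega(BV)|^2\le\omega(B)\,\omega(V^*BV)$.
\end{proof}

\subsubsection{The interpolation}

Let $\omega\in\cSwg(\Psi)$. By~\eqref{eq:implications}, Lemma~\ref{lem:kms}
applies to $\omega$. For $t\in\RR$ and a cube $\Lambda$, set
\[
M_\Lambda(t)=\sup_{\Lambda\subset\Gamma\in\cF}\ \sup_{|s|\le|t|}
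N\big(\tau^s_{\Phi,\Gamma}(W_{\Lambda,\Gamma}(\Phi))\big),
\]
and suppose for now that this is finite. Given $0\le A\in\fA_\Lambda$ and a
finite $\Gamma\supset\Lambda$, consider the positive local observables
\[
B_s=\tau^s_{\Phi,\Gamma}\circ\tau^{t-s}_{\Phi,\Lambda}(A).
\]
Since $H_{\Gamma\setminus\Lambda}(\Phi)$ commutes with
$\tau^{t-s}_{\Phi,\Lambda}(A)\in\fA_\Lambda$,
\begin{equation}
\partial_sB_s=\ii[V_s,B_s],\qquad
V_s:=\tau^s_{\Phi,\Gamma}(W_{\Lambda,\Gamma}(\Phi))=V_s^*.
\label{eq:derivative}
\end{equation}
For $|s|\le|t|$, Lemma~\ref{lem:kms} gives
\[
|\partial_s\,\omega(B_s)|\le2|\omega(B_sV_s)|\le2M_\Lambda(t)\,\omega(B_s).
\]
Apply Gr\"onwall's inequality from $0$ to $t$ and from $t$ to $0$, and let
$\Gamma$ increase to $\ZZ^d$. By~(F1),
\begin{equation}
\e^{-2|t|M_\Lambda(t)}\,\omega(\tau^t_{\Phi,\Lambda}(A))
\le\omega_t(A)\le
\e^{2|t|M_\Lambda(t)}\,\omega(\tau^t_{\Phi,\Lambda}(A)).
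\label{eq:compare}
\end{equation}
Now $\tau^t_{\Phi,\Lambda}(A)$ is a positive element of $\fA_\Lambda$. By the
hypothesis on $\omega$ and~\eqref{eq:transported}, its expectation in $\omega$
is within a factor $\e^{\pm c_\Lambda}$ of $\omega_{H(t),\Lambda}(A)$. So
$\omega_t$ and $H(t)$ satisfy the bounds~\eqref{eq:wg} with the constant
$c_\Lambda+2|t|M_\Lambda(t)$.

If $\omega$ is $\tau_\Phi$-invariant, the middle term of~\eqref{eq:compare} is
$\omega(A)$ and the inequality can be iterated. It then holds at time $nt$, for
any $n\ge1$, with the constant $2n|t|M_\Lambda(t)$. Every real number has the
form $nt$ with $|t|<T$.

All assertions of the theorem thus follow if $M_\Lambda(t)$ is finite and
$o(|\Lambda|)$ for $|t|<T$. We obtain this from a second application of
Lemma~\ref{lem:comm}, now with $\Theta=\Phi$ and $p=N$.

\subsubsection{Proof of Part~(i)}

Let $\eta=r-\rho$. By~\eqref{eq:strip},
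$N(\Phi(X))\le C\e^{\rho|X|}\|\Phi(X)\|$, so
$N_\eta(\Phi)\le C\e^\rho\|\Phi\|_r<\infty$. Set
$T=\eta/(2N_\eta(\Phi))\in(0,\infty]$. For $|t|<T$, apply
Lemma~\ref{lem:comm}(i) to each term of $W_{\Lambda,\Gamma}(\Phi)$ and
use~\eqref{eq:boundary}:
\[
M_\Lambda(t)\le\sum_{X\in\cF^\partial_\Lambda}\frac{\e^{\eta|X|}N(\Phi(X))}{1-|t|/T}
\le\frac{C\,b_{r,\Lambda}(\Phi)}{1-|t|/T}=o(|\Lambda|).
\]

\subsubsection{Proof of Part~(ii)}

Let $R$ be the range of $\Phi$. The sum defining $N_0(\Phi)$ has finitely many
nonzero terms, and each nonzero $\Phi(X)$ is supported in an interval of $R+1$
sites. Lemma~\ref{lem:comm}(ii) and the second bound in~\eqref{eq:interval},
with $I=\Lambda$, give
\begin{equation}
M_\Lambda(t)\le2R\,N_0(\Phi)\,G_{R+1}\big(2|t|N_0(\Phi)\big)
\label{eq:M-1d}
\end{equation}
for every $t\in\RR$ and every interval $\Lambda$. The right-hand side does not
depend on $\Lambda$. This completes the proof of Theorem~\ref{thm:wg}.\qed

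\subsection{Proof of Proposition~\ref{prop:static}}
\label{sec:proof-static}

In view of~\eqref{eq:implications}, we must prove~\eqref{eq:wg} for
$\omega\in\cSeq(\Psi)$. For a cube $\Lambda$, write $h=H_\Lambda(\Psi)$ and
\[
m_\Lambda=\sup_{\Lambda\subset\Gamma\in\cF}\ \sup_{0\le s\le1/2}
\big\|\tau^{-\ii s}_{\Psi,\Gamma}(W_{\Lambda,\Gamma}(\Psi))\big\|.
\]
In case~(i), \eqref{eq:strip} gives
$m_\Lambda\le C\,b_{r,\Lambda}(\Psi)=o(|\Lambda|)$. In case~(ii), with $R$ now
the range of $\Psi$, Lemma~\ref{lem:comm}(ii) and~\eqref{eq:interval} give
$m_\Lambda\le2R\|\Psi\|_0\,G_{R+1}(\|\Psi\|_0)$. It therefore suffices to
prove~\eqref{eq:wg} with $c_\Lambda=2m_\Lambda$.

Let $U\in\fA_\Lambda$ be unitary, and let $V=\e^{-h/2}U\e^{h/2}$. As
in~\eqref{eq:derivative}, the operators
$U_s=\tau^{-\ii s}_{\Psi,\Gamma}(\e^{-sh}U\e^{sh})$ satisfy
\[
\partial_sU_s=\big[\tau^{-\ii s}_{\Psi,\Gamma}(W_{\Lambda,\Gamma}(\Psi)),U_s\big],
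\qquad\|U_0\|=1.
\]
Gr\"onwall's inequality gives
$\|\tau^{-\ii/2}_{\Psi,\Gamma}(V)\|=\|U_{1/2}\|\le\e^{m_\Lambda}$, and so
$N(V)\le\e^{m_\Lambda}$. The first bound of Lemma~\ref{lem:kms}, for all
$0\le B\in\fA_\Lambda$, then yields the matrix inequality
$V\omega_\Lambda V^*\le\e^{2m_\Lambda}\omega_\Lambda$. In terms of
$K=\e^{h/2}\omega_\Lambda\e^{h/2}$, it reads
\[
UKU^*\le\e^{2m_\Lambda}K.
\]
Let $\lambda_+$ and $\lambda_-$ be the largest and smallest eigenvalues of $K$.
Choosing $U$ to map an eigenvector for $\lambda_+$ to one for $\lambda_-$, we get
$\lambda_+\le\e^{2m_\Lambda}\lambda_-$. Moreover,
\[
\lambda_-\e^{-h}\le\omega_\Lambda\le\lambda_+\e^{-h},
\]
and taking traces shows that $\lambda_-\le1/\tr\e^{-h}\le\lambda_+$. Hence
$\lambda_+\le\e^{2m_\Lambda}/\tr\e^{-h}$ and
$\lambda_-\ge\e^{-2m_\Lambda}/\tr\e^{-h}$, which proves~\eqref{eq:wg} with
$c_\Lambda=2m_\Lambda$.\qed

\begin{remark}\label{rem:commuting}
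In case~(i), the smallness of $\Psi$ served only to obtain~\eqref{eq:strip} with
some $\rho<r$ and $\theta>\frac12$. Suppose instead that $\Phi,\Psi\in\cBf$ and
that the terms of $\Psi$ commute with one another. For $A\in\fA_X$, only the
terms that meet $X$ contribute to $\tau^z_{\Psi,\Gamma}(A)$, and their sum has
norm at most $|X|\|\Psi\|_0$. Thus~\eqref{eq:strip} holds with $C=\theta=1$ and
$\rho=2\|\Psi\|_0$, and any $r>\rho$ may be used. For such interactions the
conclusions of case~(i) in Theorem~\ref{thm:wg}, Proposition~\ref{prop:static}
and Theorem~\ref{thm:relent} hold in every dimension and at every temperature.
\end{remark}

\end{document}
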